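\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\title{A short proof that the mass endomorphism\\ is generically nonzero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A theorem of Hermann says that on a closed spin three-manifold the mass endomorphism of the Dirac operator at a given point can be made nonzero by an arbitrarily small change of the metric. We prove this by writing down the change: it is a helical wave placed in the flat region around the point. The proof consists of one computation of Lie brackets and the basic elliptic estimate. It gives density in the $C^\infty$-topology and applies in every dimension $n\geq3$.
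\end{abstract}

\section{Introduction}
\label{intro}
Let $M$ be a closed manifold of dimension $n\geq3$ with a fixed spin structure~$\sigma$, and let $p\in M$. Write $\mathcal{M}_p(M)$ for the set of Riemannian metrics $g$ that are flat on some neighborhood of~$p$ and whose Dirac operator $D^g$ has trivial kernel. For such a metric the Green function of $D^g$ with pole $p$ differs from the Euclidean one by a smooth term. The value of this term at $p$ is the \emph{mass endomorphism} $m^g$ of Ammann, Humbert and Morel \cite{ahm}.

Its interest comes from the conformal invariants
\[
  \lambda_{\min}^{\pm}(M,[g],\sigma):=\inf_{\overline{g}\in[g]}|\lambda_1^{\pm}(\overline{g})|\,\mathrm{Vol}(M,\overline{g})^{1/n},
\]
where $\lambda_1^{\pm}$ are the positive and the negative Dirac eigenvalue closest to zero. If $m^g\neq0$, then by \cite{ahm} (see \cite{h} for this formulation)
\begin{equation}
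  \label{strict}
  \min\big\{\lambda_{\min}^+(M,[g],\sigma),\,\lambda_{\min}^-(M,[g],\sigma)\big\}<\frac{n}{2}\,\omega_n^{1/n},
\end{equation}
with $\omega_n$ the volume of the unit $n$-sphere. This inequality supplies the compactness needed in the spinorial Yamabe problem.

Hermann \cite{h} proved that for $n=3$ the metrics with $m^g\neq0$ are $C^1$-dense in $\mathcal{M}_p(M)$; see also \cite{hthesis}. Using the variation formula of Bourguignon and Gauduchon \cite{bg}, he expresses the first variation of $m^g$ by the energy momentum tensor of the Green function. To exclude that this tensor vanishes, he passes to a metric which is not conformally flat, turns the Green function into a parallel spinor by a conformal change, and reaches a contradiction with the help of B\"ar's theorem on nodal sets \cite{baer}. Ammann, Dahl, Hermann and Humbert \cite{adhh} later obtained $C^\infty$-density for all $n\geq3$, even with the metric prescribed on a neighborhood of $p$. Their proof combines a blow-up analysis near the flat torus, surgery, and analytic perturbation theory.

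The purpose of this article is to give a simpler proof of Hermann's theorem, in the following form.
\begin{theorem}
  \label{main}
  Let $M$ be a closed three-manifold with a fixed spin structure and let $p\in M$. Then $\{g\in\mathcal{M}_p(M)\,|\,m^g\neq0\}$ is dense in $\mathcal{M}_p(M)$ for the $C^\infty$-topology, and in particular for the $C^1$-topology.
\end{theorem}
We add to $g$ a wave of amplitude $t$ and frequency $k$. In the sum of the mass endomorphisms for $t$ and $-t$ the first variation cancels, so we never have to decide whether it vanishes. What is left is $kt^2$ times a weighted integral of the squared norm of the Green function, up to sign and up to an error which is $O(t^2)$ uniformly in~$k$. For large $k$ this is not zero. None of the tools listed above is needed. A final remark extends the argument to $n\geq4$.

Our metrics are a cut-off, high-frequency version of a family on the three-torus due to Downes, Levitin and Vassiliev \cite{dlv}, who showed that it moves the eigenvalue zero at second order. Like them we let the Dirac operator act on half-densities. That a rapid oscillation of the metric leaves a non-oscillating quadratic effect is also familiar from general relativity \cite{isaacson}. The step which appears to be new is to use the frequency to make this local effect dominate the global contributions to the mass endomorphism.

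We recall the consequence drawn in \cite{h}. In dimension three the $C^1$-open condition $\Ker(D^g)=0$ holds on a dense set of metrics by Maier's theorem \cite{maier}. Moreover, a cut-off in normal coordinates makes any metric flat near $p$ at the cost of an arbitrarily small $C^1$-error. So $\mathcal{M}_p(M)$ is $C^1$-dense among all metrics, and Theorem~\ref{main} yields
\begin{corollary}[Hermann]
  On a closed three-manifold with a fixed spin structure, every Riemannian metric is a $C^1$-limit of metrics satisfying {\rm(\ref{strict})}.
\end{corollary}

\section{Preliminaries}
\label{prelim}
We need three standard facts: the local formula for the Dirac operator, the elliptic estimate, and the expansion of the Green function.

Let $\gamma_1,\dots,\gamma_n$ be the Clifford matrices on the spinor module $\Sigma_n$. They are skew-adjoint and satisfy $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. For $n=3$ the product $\gamma_1\gamma_2\gamma_3$ is $\pm\mathrm{id}$, the sign being a matter of convention. We regard $\sigma$ as a double cover of the bundle of all oriented frames. A lift of a local oriented $g$-orthonormal frame $(e_i)$ trivialises the spinor bundle $\Sigma^gM$, and in this trivialisation
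\[
  D^g=\sum_i\gamma_i\partial_{e_i}+\frac14\sum_{i,j,l}g(\nabla_{e_i}e_j,e_l)\,\gamma_i\gamma_j\gamma_l
\]
(see \cite[Chapter II, \S\S4--5]{lm}). In the second sum the terms with $j=l$ vanish, while those with $i=j$ and those with $i=l$ each contribute $\frac14\sum_i(\Div_ge_i)\gamma_i$. Pairing the other terms by means of $\nabla_{e_i}e_j-\nabla_{e_j}e_i=[e_i,e_j]$, we get
\begin{equation}
  \label{local}
  D^g=\sum_i\gamma_i\Big(\partial_{e_i}+\frac12\Div_ge_i\Big)+\frac14\sum_{i<j<l}c_{ijl}\,\gamma_i\gamma_j\gamma_l,
\end{equation}
where
\[
  c_{ijl}:=g([e_i,e_j],e_l)+g([e_j,e_l],e_i)+g([e_l,e_i],e_j).
\]

Now let $g\in\mathcal{M}_p(M)$. The operator $D^g$ is elliptic, self-adjoint and injective. Hence it is invertible, and there is a constant $C$ with
\begin{equation}
  \label{elliptic}
  \|\chi\|_{H^1}\leq C\|D^g\chi\|_{L^2}
\end{equation}
for all smooth spinor fields $\chi$ (see \cite[Chapter III, \S5]{lm}).

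Choose a flat ball $B$ around $p$ with oriented Euclidean coordinates $x_1,\dots,x_n$ centered at $p$, and trivialise $\Sigma^gM$ over $B$ by a lift of the frame $(\partial_i)$. For $\Psi\in\Sigma^g_pM$ the \emph{Green function} $G^g_\Psi$ is the integrable spinor field determined by
\begin{equation}
  \label{green}
  \int_M\langle G^g_\Psi,D^g\chi\rangle\,dV_g=\langle\Psi,\chi(p)\rangle\qquad\textrm{for all smooth }\chi.
\end{equation}
It is smooth and harmonic on $M\setminus\{p\}$, and on $B\setminus\{p\}$ it has the form
\begin{equation}
  \label{expansion}
  G^g_\Psi(x)=-\frac{1}{\omega_{n-1}|x|^n}\sum_ix_i\gamma_i\Psi+w^g_\Psi(x)
\end{equation}
with $w^g_\Psi$ smooth on all of $B$. Indeed, the first term is the Euclidean fundamental solution; one cuts it off and removes the resulting smooth error by $(D^g)^{-1}$, as in \cite[Proposition 2.3]{ahm}.
\begin{definition}
  The mass endomorphism of $g\in\mathcal{M}_p(M)$ at $p$ is the endomorphism of $\Sigma^g_pM$ given by $m^g\Psi:=w^g_\Psi(p)$.
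\end{definition}

\section{Proof of result}
\label{proof}
Let $n=3$ and $g\in\mathcal{M}_p(M)$. Fix $\Psi\neq0$ in $\Sigma^g_pM$ and put $\psi:=G^g_\Psi$. By (\ref{expansion}), $\psi$ has no zeros near $p$. So we can fix a smooth function $a:M\to[0,1]$ with compact support $K\subset B\setminus\{p\}$ such that
\[
  I:=\int_Ka^2|\psi|^2\,dV_g>0.
\]
All norms refer to $g$. The letter $C$ denotes constants which may depend on $g$, $\Psi$ and $a$, but \emph{not on the parameters $k$ and $t$} introduced next.

\begin{definition}
  \label{wave}
  For $k\geq2$ put $u:=a\cos(kx_3)$, $v:=a\sin(kx_3)$ and
  \[
    X_1:=u\,\partial_1+v\,\partial_2,\qquad X_2:=v\,\partial_1-u\,\partial_2.
  \]
  For $|t|\leq1/k$ let $g_t$ be the metric which equals $g$ outside $K$ and for which
  \[
    e_1:=\partial_1+tX_1,\qquad e_2:=\partial_2+tX_2,\qquad e_3:=\partial_3
  \]
  is an orthonormal frame on $B$.
\end{definition}
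The determinant of this frame is $1-t^2a^2\geq3/4$. Thus $g_t$ is a smooth metric, and
\[
  dV_{g_t}=\rho\,dV_g,\qquad\rho:=(1-t^2a^2)^{-1}\in[1,4/3].
\]
The chosen lift of $(\partial_i)$ extends by continuity in $t$ to lifts of the frames $(e_i)$, and these do not depend on $t$ over $B\setminus K$. We identify $\Sigma^{g_t}M$ with $\Sigma^gM$ by the resulting trivialisations over $B$ and by the identity over $M\setminus K$. Then
\[
  P_t:=\rho^{1/2}D^{g_t}\rho^{-1/2}-D^g
\]
is a differential operator on $\Sigma^gM$ whose coefficients vanish outside $K$.

\begin{lemma}
  \label{operator}
  On $B$ we have
  \[
    P_t=t\sum_{j=1}^2\gamma_j\Big(\partial_{X_j}+\frac12\Div_gX_j\Big)+\frac12\,kt^2a^2\rho\;\gamma_1\gamma_2\gamma_3.
  \]
\end{lemma}
{\bf Proof:}
Every vector field $Y$ satisfies $\Div_{g_t}Y=\Div_gY+\partial_Y\log\rho$, and so
\[
  \rho^{1/2}\Big(\partial_Y+\frac12\Div_{g_t}Y\Big)\rho^{-1/2}=\partial_Y+\frac12\Div_gY.
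\]
By (\ref{local}) it remains to show that $c_{123}=2kt^2a^2\rho$ for the metric $g_t$.

All brackets $[e_i,e_j]$ lie in the plane spanned by $\partial_1,\partial_2$, which is also spanned by $e_1,e_2$. In particular $g_t([e_1,e_2],e_3)=0$. For $Y$ in this plane, Cramer's rule gives $g_t(Y,e_1)=\rho\det(Y,e_2)$ and $g_t(Y,e_2)=\rho\det(e_1,Y)$, with determinants taken in the basis $\partial_1,\partial_2$. Denoting the $x_3$-derivative by a prime, we have $[e_3,e_j]=e_j'$. Therefore
\begin{align*}
  c_{123}&=\rho\det(e_1,e_1')+\rho\det(e_2,e_2')\\
  &=\rho\begin{vmatrix}1+tu&tu'\\ tv&tv'\end{vmatrix}
   +\rho\begin{vmatrix}tv&tv'\\ 1-tu&-tu'\end{vmatrix}
  =2t^2\rho\,(uv'-vu').
\end{align*}
Finally $uv'-vu'=ka^2$.
\hfill$\Box$

\medskip\noindent
The first term of $P_t$ involves only $u$, $v$ and their derivatives in $x_1$ and $x_2$. These are bounded independently of $k$. In the second term $kt^2\leq|t|$. Hence
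\begin{equation}
  \label{small}
  \|P_t\chi\|_{L^2}\leq C|t|\Big(\int_K\big(|\chi|^2+|\nabla\chi|^2\big)\,dV_g\Big)^{1/2}
\end{equation}
for every spinor field $\chi$ which is smooth near $K$. This uniformity in $k$ carries over to the usual first-order perturbation formula.

\begin{lemma}
  \label{mass}
  There are $t_0,C_0>0$, independent of $k$, such that for $|t|\leq\min\{t_0,1/k\}$ we have $g_t\in\mathcal{M}_p(M)$ and
  \[
    \Big|\big\langle\Psi,(m^{g_t}-m^g)\Psi\big\rangle+\int_K\langle\psi,P_t\psi\rangle\,dV_g\Big|\leq C_0t^2.
  \]
\end{lemma}
{\bf Proof:}
By (\ref{elliptic}) and (\ref{small}), every smooth $\chi$ satisfies
\[
  \|\chi\|_{H^1}\leq C\|(D^g+P_t)\chi\|_{L^2}+C|t|\,\|\chi\|_{H^1}.
\]
With this $C$ put $t_0:=1/(2C)$. For $|t|\leq t_0$ the last term can be absorbed, so
\begin{equation}
  \label{elliptic_t}
  \|\chi\|_{H^1}\leq2C\|(D^g+P_t)\chi\|_{L^2}.
\end{equation}
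Thus $\Ker(D^{g_t})=0$. As $g_t$ is flat on the neighborhood $B\setminus K$ of $p$, it belongs to $\mathcal{M}_p(M)$.

Near $p$ we have $g_t=g$ and $\rho=1$. By (\ref{expansion}) the singular parts in
\[
  \varphi:=\rho^{1/2}G^{g_t}_\Psi-\psi
\]
cancel, so $\varphi$ is smooth on $M$ and $\varphi(p)=(m^{g_t}-m^g)\Psi$. Away from $p$ we have $(D^g+P_t)(\psi+\varphi)=0$ and $D^g\psi=0$, and therefore
\[
  (D^g+P_t)\varphi=-P_t\psi.
\]
The right hand side vanishes near $p$, and by continuity the equation holds on all of~$M$. From (\ref{elliptic_t}) and (\ref{small}) we get $\|\varphi\|_{H^1}\leq C|t|$. Now (\ref{green}) gives
\[
  \langle\Psi,\varphi(p)\rangle=\int_M\langle\psi,D^g\varphi\rangle\,dV_g
  =-\int_K\langle\psi,P_t\psi\rangle\,dV_g-\int_K\langle\psi,P_t\varphi\rangle\,dV_g.
\]
By (\ref{small}) the modulus of the last integral is at most $C|t|\,\|\varphi\|_{H^1}\leq C_0t^2$.
\hfill$\Box$

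\medskip\noindent
{\bf Proof of Theorem \ref{main}:}
It suffices to approximate a metric $g\in\mathcal{M}_p(M)$ with $m^g=0$. Fix $k\geq2$ with $kI>2C_0$, and let $0<t\leq\min\{t_0,1/k\}$. Since $\rho$ is even in $t$, Lemma~\ref{operator} shows that
\[
  P_t+P_{-t}=kt^2a^2\rho\;\gamma_1\gamma_2\gamma_3.
\]
Here $\rho\geq1$ and $\gamma_1\gamma_2\gamma_3=\pm\mathrm{id}$. Applying Lemma~\ref{mass} to $t$ and $-t$ and adding, we find
\[
  \big|\big\langle\Psi,(m^{g_t}+m^{g_{-t}})\Psi\big\rangle\big|\geq(kI-2C_0)\,t^2>0.
\]
So at least one of the metrics $g_t,g_{-t}\in\mathcal{M}_p(M)$ has nonzero mass endomorphism. As $k$ is fixed, both converge to $g$ in the $C^\infty$-topology when $t\to0$.
\hfill$\Box$

\medskip\noindent
{\bf Remark:} Theorem \ref{main} holds for $n\geq4$ by the same proof, with two additions.

First, complete the frame in Definition~\ref{wave} by $e_l:=\partial_l$ for $l\geq4$. For these $l$ the computation above gives $c_{12l}=2t^2\rho\,(u\,\partial_lv-v\,\partial_lu)=0$. For $3\leq j<l$ we have $c_{ijl}=0$, because $[e_j,e_l]=0$ and all brackets lie in the span of $e_1,e_2$. Hence Lemmas \ref{operator} and \ref{mass} remain true as stated.

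Second, $\gamma:=\gamma_1\gamma_2\gamma_3$ is no longer a scalar, but it is a self-adjoint involution commuting with $\gamma_1$. Choose $\Psi$ to be an eigenvector of $\gamma$. By (\ref{expansion}), as $s\searrow0$ the spinor $\omega_{n-1}s^{n-1}\psi(s,0,\dots,0)$ tends to $-\gamma_1\Psi$, which is again an eigenvector. So the real function $\langle\psi,\gamma\psi\rangle$ has a strict sign on some ball in $B\setminus\{p\}$. Take $a\not\equiv0$ with support in that ball and use $I:=\int_Ka^2|\langle\psi,\gamma\psi\rangle|\,dV_g>0$.

\begin{thebibliography}{99}

\bibitem{adhh} B.~Ammann, M.~Dahl, A.~Hermann, E.~Humbert, \emph{Mass endomorphism, surgery and perturbations}, Ann. Inst. Fourier 64 (2014), 467--487; arXiv:1009.5618.

\bibitem{ahm} B.~Ammann, E.~Humbert, B.~Morel, \emph{Mass endomorphism and spinorial Yamabe type problems on conformally flat manifolds}, Comm. Anal. Geom. 14 (2006), 163--182; arXiv:math/0503299.

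\bibitem{baer} C.~B\"ar, \emph{On nodal sets for Dirac and Laplace operators}, Comm. Math. Phys. 188 (1997), 709--721.

\bibitem{bg} J.-P.~Bourguignon, P.~Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992), 581--599.

\bibitem{dlv} R.~J.~Downes, M.~Levitin, D.~Vassiliev, \emph{Spectral asymmetry of the massless Dirac operator on a 3-torus}, J. Math. Phys. 54 (2013), 111503; arXiv:1306.5689.

\bibitem{h} A.~Hermann, \emph{Generic metrics and the mass endomorphism on spin three-manifolds}, Ann. Global Anal. Geom. 37 (2010), 163--171; arXiv:0904.1330.

\bibitem{hthesis} A.~Hermann, \emph{Dirac eigenspinors for generic metrics}, doctoral thesis, Universit\"at Regensburg, 2012; arXiv:1201.5771.

\bibitem{isaacson} R.~A.~Isaacson, \emph{Gravitational radiation in the limit of high frequency. II. Nonlinear terms and the effective stress tensor}, Phys. Rev. 166 (1968), 1272--1280.

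\bibitem{lm} H.~B.~Lawson, M.-L.~Michelsohn, \emph{Spin Geometry}, Princeton University Press, Princeton, 1989.

\bibitem{maier} S.~Maier, \emph{Generic metrics and connections on Spin- and Spin$^c$-manifolds}, Comm. Math. Phys. 188 (1997), 407--437.

\end{thebibliography}
\end{document}
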